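\documentclass[11pt]{article}

\usepackage[right=3cm,left=3cm,textheight=22cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathcal{P}(\R^d)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Wmin}{W_{\mathrm{min}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A Short Proof that the Interaction Energy has\\ Compactly Supported Global Minimisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ca\~nizo, Carrillo and Patacchini proved that the interaction energy of an unstable potential has global minimisers, and that their supports have uniformly bounded diameter. We deduce both statements from one elementary inequality, which holds for every probability measure and is proved by cutting the measure along a single hyperplane. No Euler--Lagrange equation, auxiliary problem on balls, covering argument or concentration compactness is needed. The bound on the diameter is explicit and contains no dimensional factor. The same argument applies to local minimisers.
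\end{abstract}

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

In models of swarms and of granular media \cite{DCBC,CMV}, a large population of particles is described by a measure $\rho$ in the set $\Prob$ of Borel probability measures on $\R^d$, $d \geq 1$. A pair potential $W \colon \R^d \to \R \cup \{+\infty\}$ gives it the \emph{interaction energy}
\begin{equation}
\label{eq:energy}
E(\rho) = \frac12 \int_{\R^d \times \R^d} W(x-y) \dd\rho(x) \dd\rho(y).
\end{equation}
We write $E_* := \inf\{E(\rho) \mid \rho \in \Prob\}$, and call $\rho \in \Prob$ a \emph{global minimiser} if $E(\rho) = E_*$. No external field confines the particles, so a minimising sequence might spread out or break into distant pieces. The question is when the interaction alone holds the mass together.

We make three assumptions. The first two guarantee that \eqref{eq:energy} has a meaning in $\R \cup \{+\infty\}$ for every finite non-negative measure.

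\begin{hyp}
\label{hyp:below}
There is $\Wmin \in \R$ such that $W \geq \Wmin$ on $\R^d$.
\end{hyp}

\begin{hyp}
\label{hyp:lsc}
The potential is lower semi-continuous on $\R^d$.
\end{hyp}

The third says that some configuration does strictly better than particles which are infinitely far from one another.

\begin{hyp}
\label{hyp:unstable}
There is $\rho \in \Prob$ such that $E(\rho) < \frac12 \liminf_{|x| \to \infty} W(x)$, where the right-hand side may be $+\infty$.
\end{hyp}

When $W$ has a limit at infinity, this is the condition called \emph{instability} in \cite{CCP}, after the notion of H-stability in statistical mechanics \cite{Ruelle}. Under these hypotheses $\Wmin \leq 2E_* < +\infty$, and we can fix $A \in \R$ and $r > 0$, depending only on $W$, such that
\begin{equation}
\label{eq:Ar}
A > 2E_* \qquad \text{and} \qquad W(x) \geq A \quad \text{whenever } |x| \geq r.
\end{equation}

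\begin{thm}
\label{thm:main}
Let $W$ satisfy Hypotheses \ref{hyp:below}--\ref{hyp:unstable}, and let $A$ and $r$ be as in \eqref{eq:Ar}. Then $E$ has a global minimiser. Moreover, the support of every global minimiser is compact, with diameter at most
\begin{equation}
\label{eq:K}
K := 2r\, \frac{A - \Wmin}{A - 2E_*}.
\end{equation}
\end{thm}

\begin{rem}
This contains the main theorem of Ca\~nizo, Carrillo \& Patacchini \cite[Theorem 1.4]{CCP}. They assume in addition that $W$ is locally integrable and symmetric, has a limit at infinity, and is strictly increasing in each coordinate once that coordinate is large. For corresponding choices of $A$ and $r$, the bound obtained in the proof of \cite[Lemma 2.9]{CCP} is at least $2\sqrt{d}\,K$.
\end{rem}

The idea of the proof is to add a constant to $W$ so that $E_* = 0$. Then every piece of every measure has non-negative energy, while distant particles interact at a cost of at least $A > 0$. If we cut a measure along a hyperplane, its energy is therefore at least the interaction across the cut, and that interaction is positive unless much of the mass lies near the hyperplane. A wide measure can always be cut at a place where there is little mass. This gives Lemma \ref{lem:cut}. Applied to a minimising sequence the lemma gives tightness, and applied to a minimiser it gives the bound \eqref{eq:K}.

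Let us compare this with earlier proofs. In \cite{CCP} the energy is first minimised among measures supported in a ball. The Euler--Lagrange equation yields a lower bound on the mass near each point of the support, and the monotonicity of $W$ bounds the gaps in the support. A covering argument then bounds the diameter, and a truncation removes the constraint. Shu \cite[Theorem 1.1]{Shu}, following the same approach, showed that monotonicity can be dropped, so its absence from Theorem \ref{thm:main} is not new. Simione, Slep\v{c}ev \& Topaloglu \cite{SST} obtained existence, without information on the support, from the concentration compactness lemma of Lions \cite{Lions}. Carazzato, Pratelli \& Topaloglu \cite{CPT} also use that lemma. They assume only a lower limit at infinity, as we do, and derive compactness of the support, without a uniform bound, from the Euler--Lagrange equation. Carazzato \& Pratelli \cite[Theorem A]{CP} gave a one-page proof of existence and of a uniform bound when $W \to +\infty$ at infinity. It uses that growth to find a ball of fixed radius holding half of the mass, and so it does not cover potentials with a finite limit, such as the Morse potentials.

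The ingredients of our argument have precedents. The quadratic homogeneity of $E$ is used to compare a measure with its pieces in \cite{SST,CP,CPT}. Shifting a quadratic form by its minimum over the simplex, to make it non-negative on the positive cone, is standard in copositive programming \cite{Bomze}. Cutting along a hyperplane and averaging over its position is the device used by Frank, Killip \& Nam \cite{FKN} to prove non-existence in the liquid drop model, and a cut through an empty slab appears in \cite[Lemma 2.7]{CCP}. What is new, to our knowledge, is Lemma \ref{lem:cut} and the observation that it yields the whole theorem. Beyond it we need only textbook facts on the convergence of probability measures.

\medskip

Section \ref{sec:existence} contains the proof of Theorem \ref{thm:main}, followed by a version of the diameter bound for local minimisers. Section \ref{sec:examples} illustrates the constant $K$ and the role of Hypothesis \ref{hyp:unstable}.

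\section{Existence and support of minimisers}
\label{sec:existence}

\subsection{An inequality for all probability measures}

Assume Hypotheses \ref{hyp:below}--\ref{hyp:unstable}. Subtracting $2E_*$ from each of $W$, $\Wmin$ and $A$ changes neither the minimisers nor $K$. In proving Theorem \ref{thm:main} we may therefore suppose that
\[
E_* = 0.
\]
Then $A > 0$, $C := A - \Wmin > 0$ and $K = 2rC/A$. Since $E(\lambda\rho) = \lambda^2 E(\rho)$ for $\lambda > 0$, we have
\begin{equation}
\label{eq:positive}
E(\mu) \geq 0 \quad \text{for every finite non-negative measure $\mu$.}
\end{equation}
Also, by \eqref{eq:Ar} and Hypothesis \ref{hyp:below},
\begin{equation}
\label{eq:step}
W \geq A - C \chi_{B(0,r)},
\end{equation}
where $\chi$ denotes a characteristic function and $B(0,r)$ is the open ball.

The following lemma says that it costs energy to put mass on both sides of a slab of width greater than $K$.

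\begin{lem}
\label{lem:cut}
With the normalisation $E_* = 0$, for every $\rho \in \Prob$, unit vector $e \in \R^d$, $s \in \R$ and $L > K$ we have
\begin{equation}
\label{eq:cut}
E(\rho) \geq A \Big(1 - \frac{K}{L}\Big)\, \rho(\{x \cdot e \leq s\})\, \rho(\{x \cdot e \geq s + L\}).
\end{equation}
\end{lem}

\begin{proof}
Let $S_t := \{x \in \R^d \mid |x \cdot e - t| < r\}$. By Fubini's theorem $\int_\R \rho(S_t) \dd t = 2r$, so there is $t \in (s, s+L)$ with $\rho(S_t) \leq 2r/L$. Let $\mu$ and $\nu$ be the restrictions of $\rho$ to $\{x \cdot e \leq t\}$ and $\{x \cdot e > t\}$, and put
\[
P := \mu(\R^d), \qquad Q := \nu(\R^d), \qquad p := \mu(S_t), \qquad q := \nu(S_t).
\]
If two points on opposite sides of the cut are at distance less than $r$, then both lie in $S_t$. Hence \eqref{eq:positive} and \eqref{eq:step} give
\[
E(\rho) = E(\mu) + E(\nu) + \int_{\R^d \times \R^d} \frac{W(x-y) + W(y-x)}{2} \dd\mu(x) \dd\nu(y) \geq APQ - Cpq.
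\]
Since $P + Q = 1$, $q \leq Q$ and $p \leq P$,
\[
pq = pqP + pqQ \leq (p+q)PQ = \rho(S_t)\, PQ \leq \frac{2r}{L}\, PQ.
\]
Thus $E(\rho) \geq A(1 - K/L)PQ$. Finally, $P \geq \rho(\{x \cdot e \leq s\})$ and $Q \geq \rho(\{x \cdot e \geq s+L\})$ because $s < t < s+L$.
\end{proof}

\subsection{Proof of the main theorem}
\label{subsec:proof}

We use three standard facts on narrow convergence of probability measures on a Euclidean space, that is, convergence against bounded continuous functions \cite[Theorems 5.1, 2.8 and 2.1]{Billingsley}. A tight sequence has a subsequence converging to a probability measure (Prohorov's theorem). If $\rho_n \to \rho$, then $\rho_n \otimes \rho_n \to \rho \otimes \rho$. If $\pi_n \to \pi$ and $U$ is open, then $\pi(U) \leq \liminf_n \pi_n(U)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\underline{Step 1: existence.} Take $\rho_n \in \Prob$ with $E(\rho_n) \to 0$. Translations preserve the energy, so we may suppose that $0$ is a median of each coordinate under each $\rho_n$. This means that $\rho_n(\{x \cdot e \leq 0\}) \geq \frac12$ for the $2d$ signed coordinate vectors $e = \pm e_1, \dots, \pm e_d$. For these vectors, Lemma \ref{lem:cut} with $s = 0$ and $L = 2K$ gives $\rho_n(\{x \cdot e \geq 2K\}) \leq 4E(\rho_n)/A$. Summing over them,
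\[
\rho_n\big(\R^d \setminus [-2K,2K]^d\big) \leq \frac{8d}{A}\, E(\rho_n) \xrightarrow[n \to \infty]{} 0.
\]
So $(\rho_n)$ is tight, and along a subsequence it converges narrowly to some $\rho \in \Prob$. The sets $U_\lambda := \{(x,y) \mid W(x-y) > \lambda\}$ are open by Hypothesis \ref{hyp:lsc}, so by the facts above and Fatou's lemma
\[
2E(\rho) = \Wmin + \int_{\Wmin}^\infty (\rho \otimes \rho)(U_\lambda) \dd\lambda \leq \liminf_{n \to \infty} 2E(\rho_n) = 0.
\]
Therefore $\rho$ is a global minimiser.

\medskip

\underline{Step 2: diameter.} Let $\rho$ be any global minimiser, and suppose that $y, z \in \supp\rho$ satisfy $|z - y| > K$. Put $e := (z-y)/|z-y|$, and choose $s \in \R$ and $L > K$ with
\[
y \cdot e < s < s + L < z \cdot e.
\]
The two half-spaces in \eqref{eq:cut} are neighbourhoods of $y$ and $z$ respectively, so both have positive mass. Lemma \ref{lem:cut} gives $E(\rho) > 0$, a contradiction. Hence the closed set $\supp\rho$ has diameter at most $K$, and in particular it is compact.
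\end{proof}

\subsection{A consequence for local minimisers}

Let $d_2$ be the quadratic Wasserstein distance on probability measures with finite second moment. Such a measure is a \emph{$d_2$-local minimiser} if it minimises $E$ on some $d_2$-ball centred at it. It is shown in \cite[Corollary 2.11]{CCP} that local minimisers with energy below half the limit of $W$ at infinity have compact support. The argument above recovers this with an explicit bound.

\begin{cor}
Let $W$ satisfy Hypotheses \ref{hyp:below} and \ref{hyp:lsc}, and let $A \in \R$ and $r > 0$ be such that $W(x) \geq A$ for $|x| \geq r$. If $\rho$ is a $d_2$-local minimiser with $2E(\rho) < A$, then
\[
\diam(\supp\rho) \leq 2r\, \frac{A - \Wmin}{A - 2E(\rho)}.
\]
\end{cor}

\begin{proof}
This time subtract $2E(\rho)$ from $W$, $\Wmin$ and $A$, so that $E(\rho) = 0$. The proof of Lemma \ref{lem:cut} uses \eqref{eq:positive} only for restrictions of $\rho$ to half-spaces. So that proof and Step 2 above apply to $\rho$, provided we show that $E(\sigma) \geq 0$ whenever $\sigma$ is a non-zero restriction of $\rho$, rescaled to have mass one.

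For small $|\tau|$, $\rho_\tau := (1-\tau)\rho + \tau\sigma$ is a probability measure. Its density with respect to $\rho$ tends uniformly to $1$ as $\tau \to 0$, so $d_2(\rho_\tau,\rho) \to 0$. Since $W(x-y)$ is integrable with respect to $\rho \otimes \rho$, we may expand the energy and find $b \in \R$ such that
\[
0 \leq E(\rho_\tau) = \tau(1-\tau)\, b + \tau^2 E(\sigma)
\]
for all small $\tau$ of either sign. This forces $b = 0$, and then $E(\sigma) \geq 0$.
\end{proof}

\section{Examples and the role of instability}
\label{sec:examples}

\subsection{Examples of the diameter bound}

One does not need to know $E_*$ in order to use \eqref{eq:K}. Replacing it by the energy of any $\sigma \in \Prob$ with $2E(\sigma) < A$ can only increase $K$. Consider for instance a Morse potential
\[
W(x) = C_R e^{-|x|/\ell_R} - C_A e^{-|x|/\ell_A}
\]
with positive parameters satisfying $\ell_R < \ell_A$ and $C_R \ell_R^d < C_A \ell_A^d$. By \cite[Proposition 3.2]{CCP} there is $\sigma \in \Prob$ with $\eta := -E(\sigma) > 0$. As $W(x) \geq -C_A e^{-|x|/\ell_A}$, we have $\eta \leq C_A/2$, and we may take $\Wmin = -C_A$, $A = -\eta$ and $r = \ell_A \log(C_A/\eta)$. Every global minimiser $\rho$ then satisfies
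\[
\diam(\supp\rho) \leq 2\ell_A \Big(\frac{C_A}{\eta} - 1\Big) \log\frac{C_A}{\eta}.
\]

Next let $W = \chi_{\{|x| > 1\}}$. Here $E_* = 0$, and we may take $\Wmin = 0$, $A = 1$ and any $r > 1$, so that $K = 2r$. The measure $\frac12(\delta_0 + \delta_{e_1})$ is a global minimiser whose support has diameter $1$. Hence the factor $2$ in front of $r$ in \eqref{eq:K} cannot be replaced by a number smaller than $1$.

\subsection{Failure of the theorem without instability}

Each conclusion of Theorem \ref{thm:main} can fail when $2E_* = \lim_{|x| \to \infty} W(x)$. For $W(x) = e^{-|x|^2}$ every probability measure has positive energy, while the energy of the uniform distribution on $B(0,R)$ tends to $0$ as $R \to \infty$. So there is no minimiser. For $W = \chi_{\{1 < |x| < 2\}}$ every probability measure carried by $\{2n e_1 \mid n \in \mathbb{Z}\}$ has zero energy, so there are minimisers with unbounded support. Necessary and sufficient conditions for existence alone can be found in \cite{SST} and \cite[Theorem 1.1]{Shu}.

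\end{document}
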